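# Contact 3-manifolds with prescribed symplectic fillings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that any finite list of Stein fillings of a contact 3-manifold becomes, after a modification preserving homotopy types and intersection forms, the complete list of exact fillings of another contact 3-manifold. It follows that the fundamental groups in a finite complete list are arbitrary, and that the Euler characteristics and signatures can be prescribed, up to a common translation, subject only to one congruence. We also obtain, for every $n$, a contact 3-manifold with exactly $n$ exact fillings, all homeomorphic and no two diffeomorphic.

## 1. Introduction

Results about the symplectic fillings of contact 3-manifolds are mostly of two kinds. Those of the first kind list all the fillings of a particular manifold. Eliashberg [El] did this for $S^3$, McDuff [Mc] for the universally tight structure on $L(p,1)$, and Lisca [Li] for all universally tight lens spaces. Wendl [We] reduced the planar case to a factorization problem in a mapping class group. Christian and Menke [CM] showed that fillings split along certain convex tori, called mixed tori. With this splitting Etnyre and Roy [ER], and independently Christian and Li [CL], settled the remaining lens spaces.

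Results of the second kind construct many fillings. One contact manifold can have infinitely many Stein fillings [OS], even if it is planar, as Baykur recently showed [Ba]. The fillings can be exotic copies of one another [AEMS, AY] with any given fundamental group [AO], and their Euler characteristics can be unbounded [BV]. In higher dimensions Lazarev [La2] built contact manifolds with a given finite list of Weinstein domains among their fillings. These constructions do not determine what other fillings exist.

The *geography* of a contact 3-manifold is the set of pairs $(\chi,\sigma)$ realized by its Stein fillings. Its study was begun by Stipsicz [St], and Li, Mak and Yasui [LMY] gave conditions under which it is finite. The inverse problem asks which sets occur. It calls for both kinds of result at once, since one must construct the desired fillings and exclude all others. In this paper we solve it for finite sets, up to translation.

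Our tool is the one used in [ER]. There a mixed torus may split in several ways, and the set of fillings is a union with one term for each way. We build a torus with two splittings whose outcomes can be chosen freely, and use the resulting union to collect the desired fillings one at a time.

Contact manifolds are closed, connected and cooriented. As in [Li, ER], fillings are classified up to diffeomorphism.

### 1.1. Consequences of the selection theorem

We state the applications first.

**Theorem 1.1.** *For $i=1,\dots,n$, let $G_i$ be a finitely presented group and let $e_i,s_i$ be integers. The following are equivalent.*

1. *The residue of $e_i+s_i$ modulo $4$ is independent of $i$.*
2. *There are integers $e,s$ and a hyperbolic contact 3-manifold with Stein fillings $X_1,\dots,X_n$ such that every exact filling is diffeomorphic to some $X_i$, and*
$$\pi_1(X_i)\cong G_i,\qquad \chi(X_i)=e_i+e,\qquad \sigma(X_i)=s_i+s .$$

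The implication from (2) to (1) is well known and does not need hyperbolicity. Forgetting the groups gives the answer to the inverse problem.

**Corollary 1.2.** *A finite nonempty subset of $\mathbb Z^2$ is a translate of the geography of some contact 3-manifold if and only if the sum of the coordinates is constant modulo $4$ on it.*

Some translation is unavoidable in Theorem 1.1, since for instance a simply connected filling has $\chi\geq 1+|\sigma|$.

We can also prescribe the number of exotic fillings. The families in [AEMS, AY, AO] are infinite, and are not known to exhaust the fillings of their boundaries.

**Theorem 1.3.** *For every $n\geq1$ there is a hyperbolic contact homology sphere with exactly $n$ exact fillings up to diffeomorphism. They are Stein, simply connected, have $b_2=2$, and are all homeomorphic.*

### 1.2. The selection theorem

Both theorems follow from our main result.

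**Theorem 1.4.** *Let $X_1,\dots,X_n$ be Stein fillings of a contact 3-manifold $Y$. There is a hyperbolic contact 3-manifold $Y'$ with Stein fillings $X_1',\dots,X_n'$ having the following properties.*

1. *Every exact filling of $Y'$ is diffeomorphic to some $X_i'$.*
2. *For each $i$ there is a homotopy equivalence $X_i'\to X_i$ preserving the intersection form and $c_1$.*
3. *The minimal genus in $X'_i$ of a class in $H_2(X_i)$ is bounded above by a constant depending only on $X_i$, the class, and $n$.*

Nothing is assumed about the other fillings of $Y$. The case $n=1$ of (1) and (2) is close to the uniqueness theorem in [CM] for surgery on doubly stabilized knots. The new point is to keep several unrelated fillings while discarding the rest.

The proof has two steps. To each $X_i$ we attach a Legendrian knot in $Y$ whose contact $(+1)$-surgery has just one filling, namely $X_i$ with a 2-handle removed. This step adapts a handle sliding idea of Lazarev [La1]. We then combine two such knots into one, so that the fillings of the new surgery are the union of the fillings of the old ones. The construction is patterned on the two Lagrangian disks bounded by the knot $\overline{9_{46}}$, see [CET, LT]. These disks come from two curves on a genus one Seifert surface. Such curves are classical in knot concordance, and contact versions are studied in [BZ].

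Our method handles only finitely many fillings at a time, which leaves the following open.

**Question 1.5.** Which infinite subsets of $\mathbb Z^2$ occur as geographies?

## 2. Mixed tori and complete lists of fillings

Sections 2.1 and 2.2 recall the facts we need about handles and mixed tori. Section 2.3 puts the splitting theorem in a form suited to induction. Section 2.4 constructs the torus on which the paper depends.

### 2.1. Handles

We do not distinguish Stein from Weinstein domains [CE]. For a Legendrian knot $A\subset Y$, let $Y(A)$ be the result of contact $(+1)$-surgery on $A$. There is a Weinstein 2-handle $h_A$ from $Y(A)$ to $Y$ with belt circle $A$. If $A$ is a *standard unknot*, meaning an unknot with $tb=-1$ in a Darboux ball, then $Y(A)=Y\#(S^1\times S^2)$ is the result of attaching a 1-handle, and $h_A$ cancels that handle. See [DG] for these facts. A Legendrian knot is *doubly stabilized* if it has the form $S_+S_-(L)$.

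A *round handle* attached along oriented Legendrian knots $L_0,L_1$ is a 1-handle joining them, followed by a 2-handle along the connected sum $L_0\#(-L_1)$ through the 1-handle. On the boundary it removes standard neighborhoods of $L_0$ and $L_1$ and identifies their boundary tori, matching meridians and dividing curves [CM].

A *ruling curve* on a convex torus is a Legendrian curve meeting the dividing set minimally. The belt circle of the above 2-handle is a meridional ruling curve on the identified torus. The belt sphere of the 1-handle is this torus compressed along that curve.

### 2.2. Mixed tori

We use Honda's classification of basic slices [Ho]. Suppose two basic slices with signs $\epsilon_0,\epsilon_1$ meet along a convex torus $T$. Let $v_{-1},v_0,v_1$ be the primitive classes of the successive dividing curves, oriented so that $\det(v_{-1},v_0)=\det(v_0,v_1)=1$. The relative Euler class of the union is dual, up to an overall sign, to
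$$\epsilon_0(v_0-v_{-1})+\epsilon_1(v_1-v_0).\tag{2.1}$$
On a vertical annulus whose Legendrian boundary meets the dividing sets minimally, this class evaluates, up to sign, to the difference of the rotation numbers of the two boundary curves. On the boundary of a standard neighborhood of $K$, a ruling curve running $p$ times along $K$ has rotation number $p\operatorname{rot}(K)$ [EH3].

The torus $T$ is *mixed* if $\epsilon_0=-\epsilon_1$. Its *exceptional slopes* are the Farey neighbors of $v_0$ that lie outside the closed arc of slopes traversed by the two slices. The *splitting* of $Y$ with an exceptional slope $s$ is obtained by cutting along $T$ and gluing in two tight solid tori with meridian $s$. A round handle along their cores recovers $Y$.

**Theorem 2.1** (Christian–Menke [CM, Theorems 1.1 and 1.2]). *Let $W$ be an exact filling of $Y$.*

1. *If $T\subset Y$ is a mixed torus, then for some exceptional slope, $W$ is obtained from an exact filling of the corresponding splitting by attaching the round handle that recovers $Y$.*
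2. *If $Y$ is Legendrian surgery on a doubly stabilized knot in $Y_0$, then $W$ is obtained from an exact filling of $Y_0$ by attaching the corresponding 2-handle.*

These are statements relative to the boundary, and we use them as such, as is done in [ER]. The proof of (1) finds a solid torus in $W$ bounded by $T$ and cuts along it, and (2) is deduced from (1).

### 2.3. Complete lists

Call a finite list $Z_1,\dots,Z_k$ of Stein fillings of $P$ *complete* if, for every $r\geq0$, each exact filling of $P\#r(S^1\times S^2)$ is diffeomorphic relative to the boundary to some $Z_i\natural\, r(S^1\times B^3)$.

**Lemma 2.2.**

1. *The empty list is complete for an overtwisted manifold. The single filling $\natural\, k(S^1\times B^3)$ is a complete list for $\#k(S^1\times S^2)$.*
2. *A complete list stays complete if we attach to each of its members a 1-handle, or a 2-handle along a fixed doubly stabilized knot.*
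3. *Suppose $P$ contains a mixed torus, and every splitting along it is connected and has a complete list. Attaching the round handles to the members of these lists gives a complete list for $P$.*

*Proof.* Overtwisted manifolds are not fillable. Exact fillings of $\#k(S^1\times S^2)$ are diffeomorphic to $\natural\, k(S^1\times B^3)$ by [El, We] and [CE, Chapter 16]. Every diffeomorphism of the boundary extends over this filling [LP]. This proves (1).

The case of a 1-handle is built into the definition. For the remaining claims, form the connected sums away from the knot or torus and apply Theorem 2.1. ∎

### 2.4. A torus with two exceptional slopes

**Proposition 2.3.** *In $(S^3,\xi_{std})$ there are a Legendrian knot $\Lambda$ bounding a genus one surface $F$, Legendrian curves $a,b\subset F$, and a Legendrian link $\alpha\cup\beta$ disjoint from $F$, with the following properties.*

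1. *The knots $\Lambda,a,b,\alpha,\beta$ have $tb=-1$, and $F$ induces the Seifert framing on $a$ and on $b$.*
2. *The link $a\cup\alpha$ is a Hopf link split from the unknot $\beta$. The link $b\cup\beta$ is a Hopf link split from the unknot $\alpha$.*
3. *In $S^3(\Lambda)$, the torus $T$ obtained by capping off $F$ is mixed, and its two basic slices miss $\alpha\cup\beta$. It has exactly two exceptional slopes, and $a,b$ are ruling curves with these slopes.*

*Proof.* We work in the tight $M=S^1\times S^2$. It is obtained from $(\mathbb R^2/\mathbb Z^2)\times[-\infty,\infty]$, with coordinates $(x,z,y)$ and contact structure $\ker(dz-y\,dx)$, by collapsing the $z$-circles at $y=\pm\infty$. Fronts are drawn in the $(x,z)$-torus, where $y$ is the slope. Let $\lambda$ and $m$ be the classes of the $x$-circle and the $z$-circle, so that $p\lambda+qm$ has slope $q/p$. Put
$$K=\{z=0,\ y=0\},\qquad L=\{z=x/2,\ y=1/2\},$$
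both oriented by increasing $x$. Their fronts cross once, at the origin. Over the crossing they are joined by the Legendrian arc $\gamma=\{x=z=0,\ 0\le y\le 1/2\}$.

*Step 1: the knots $\kappa$ and $\Lambda$.* Choose a Darboux chart around $\gamma$ in which the fronts of $L$ and $K$ are two cusps facing each other, with $\gamma$ the horizontal segment between their tips. Replace the cusp of $K$ by a small cusp whose two branches cross once. The resulting knot $K'$ is locally smoothly isotopic to $K$ and has twisting one less, so it is a stabilization of $K$.

Let $\kappa$ be the Legendrian band sum of $L$ and $-K'$, obtained by replacing the facing cusps with two horizontal strands. In the chart, the strands of $\kappa$ have slopes of opposite signs and cross once in the front. They therefore run along opposite sides of $\gamma$ in the Lagrangian projection. Thus $\kappa$ is smoothly the band sum of $L$ and $-K$ along the untwisted band. Its diagram on the torus comes from that of $K\cup L$ by resolving the crossing, joining left to left and right to right.

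Let $\Lambda$ be a small standard unknot around the two horizontal strands. Choose a small standard neighborhood $N(K)$ that contains $K'$, is crossed once by $\gamma$, and has $\Lambda$ on its boundary. Let $F$ be $\partial N(K)$ with the small disk bounded by $\Lambda$ removed. Let $a,b\subset F$ be ruling curves in the classes $m$ and $\lambda+m$.

*Step 2: the link $\alpha\cup\beta$ and the solid torus $V$.* Put $u=z-x/2\in\mathbb R/\tfrac12\mathbb Z$, so that the front of $L$ is $\{u=0\}$. The line $z=x+1/2$ crosses this front only at $(0,1/2)$. Insert a small zigzag into the line there, in such a way that:

- $u$ increases along the whole curve;
- the crossing with $L$ occurs on the middle, leftward, segment of the zigzag, where the slope is slightly less than $1/2$.

This is the front of $\alpha$. Let $\beta$ be a small standard unknot around the strands of $L$ and $\alpha$ that leave the crossing. Just to the right of the crossing these strands are adjacent and both run to the right.

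Since $u$ is monotone on $\alpha$, this knot lies on a torus that is a graph over the $(x,z)$-torus and passes below $L$. Its contact framing is one less than the framing from that torus, because its front has two cusps.

Choose a function $g(u)$ with exactly two zeros, both simple, and with $-1/4<g<1/4$. Require $g<-1/8$ on an interval containing the zigzag and $\beta$. Then
$$V=\{y\le 1/2+g(u)\}$$
is a solid torus containing $N(K)$ and missing $L\cup\alpha\cup\beta$. The characteristic foliation of $\partial V$ is $du=g(u)\,dx$. So $\partial V$ is convex with two dividing curves of slope $1/2$, and its two closed leaves are Legendrian isotopic to $L$.

*Step 3: the smooth link types.* After a smooth isotopy fixing $K\cup\gamma\cup L$, we may assume that $\alpha$ is the line $z=x+1/2$ in the level $y=1/4$. We may also assume that $\beta$ is a small circle in the sphere $S=\{x=0\}$, around the points of $\alpha$ and $L$ with $z=1/2$.

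Cut the diagram along $x=0$. Then $\kappa$ is one arc without crossings, which runs forward along $L$, back along $K$, and forward along $L$. The arc $\alpha$ crosses it once, from above. We can straighten $\kappa$ beneath $\alpha$, so $\kappa\cup\alpha$ is a closed pure 2-braid in $S^1\times S^2$. Such a braid is trivial, and its exterior is $T^2\times I$.

Legendrian surgery on $\kappa$ therefore gives $S^3$. The contact structure is fillable, hence standard. From now on we regard $\Lambda,F,a,b,\alpha,\beta$ as lying in this $S^3$. There $\alpha$ is an unknot, and $a$, being a meridian of $\kappa$, forms a Hopf link with it. The framing that $F$ induces on $a$ is the Seifert framing, so $tb(a)=-1$. Also $tb(\Lambda)=-1$, since $F$ and the small disk give $\Lambda$ the same framing.

Next we compare framings on $\alpha$. Let $\ell$ be its torus-framed longitude, and compute in $H_1(M\setminus(\kappa\cup\alpha))$. Write $\lambda,m$ for the basic classes on a level below $\alpha$, and $\lambda',m'$ for those on a level between $\alpha$ and $L$. Then
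$$\lambda+m=\lambda'+m'=\ell,\qquad m'=m+m_\alpha,$$
where $m_\alpha$ is the meridian of $\alpha$. The sphere $S$ gives $m_\kappa+m_\alpha=0$. Since $\kappa$ runs backward along $K$, we have $m=-m_\kappa=m_\alpha$. The surgery curve of $\kappa$ is the difference of the contact longitudes of $L$ and $K'$, so its class is
$$(2\lambda'+m')-(\lambda-m)=\ell+m-m_\alpha=\ell .$$
Hence $\ell$ is the Seifert longitude of $\alpha$ in $S^3$, and $tb(\alpha)=-1$.

The curves $b$ and $\alpha$ cobound an annulus that misses $\kappa$ and induces the torus framing on both. So $b\cup\alpha$ is an unlink, $F$ induces the Seifert framing on $b$, and $tb(b)=-1$.

Finally, $\beta$ bounds the disk in $S$ that contains $\gamma$. This disk misses $\kappa$, $\alpha$ and $a$, and meets $b$ once. It gives $\beta$ the same framing as the small disk does, so $tb(\beta)=-1$. This proves (1) and (2).

*Step 4: the torus is mixed.* Contact $(+1)$-surgery on $\Lambda$ in $M$ creates a 1-handle, and turns $\kappa$ into the connected sum of $L$ and $-K'$ through it. So $S^3(\Lambda)$ is obtained from $M$ by a round handle along $L$ and $K'$. It contains the basic slices
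$$N(K)\setminus N(K')\qquad\text{and}\qquad V\setminus N(K).$$
These miss $\alpha\cup\beta$ and meet along $T$, the capped-off $F$. The dividing classes are $\lambda-m$, $\lambda$ and $2\lambda+m$, with slopes $-1$, $0$ and $1/2$. The Farey neighbors of $0$ outside $[-1,1/2]$ are $\infty$ and $1$, which are the slopes of $a$ and $b$.

It remains to compare the signs. The knot $\kappa$ generates $H_1(M)$, so we may trivialize the contact planes of $M$ with $\operatorname{rot}(\kappa)=0$. This trivialization extends over the Legendrian surgery on $\kappa$ [Go]. In $S^3$ the knot $b$ is an unknot with $tb=-1$, so
$$\operatorname{rot}(K)=\operatorname{rot}(b)=0 .$$
As $\operatorname{rot}(\kappa)=\operatorname{rot}(L)-\operatorname{rot}(K')$, we get $\operatorname{rot}(L)=\operatorname{rot}(K')=\delta$ with $\delta=\pm1$.

Consider an annulus in the class $2\lambda+m$ running from a ruling curve on $\partial N(K')$ to a closed leaf on $\partial V$. The rotation numbers of its boundary curves are $2\delta$ and $\delta$. So the relative Euler class takes the value $\pm1$ on it. By (2.1) that class is dual to $\pm(\epsilon_0m+\epsilon_1(\lambda+m))$, and its value is $\pm(2\epsilon_0+\epsilon_1)$. Hence $\epsilon_0=-\epsilon_1$. ∎

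## 3. Selecting fillings

We first single out one filling by one knot.

**Lemma 3.1.** *Let $X$ be a Stein filling of $Y$. There is a Legendrian knot $A\subset Y$ such that $Y(A)$ has a complete list consisting of one filling $Z$, and $Z\cup h_A$ is deformation equivalent to $X$.*

*Proof.* Adding a cancelling pair if necessary, write $X$ as $Z\cup h_1\cup\dots\cup h_k$ with $k\geq1$. Here $Z$ is a 1-handlebody and the $h_j$ are 2-handles along a Legendrian link $L_1\cup\dots\cup L_k\subset\partial Z$. By Lemma 2.2(1), $Z$ alone is a complete list. We show that if $k\geq2$, then $L_1$ can be replaced by a doubly stabilized knot without changing $X$. We may then absorb $h_1$ into $Z$ by Lemma 2.2(2). After $k-1$ such steps we take $A$ to be the belt circle of the remaining handle.

Let $U$ be a ruling curve of slope $-1$, relative to the contact framing, on the boundary of a standard neighborhood of $L_2$. After Legendrian surgery on $L_2$, the curve $U$ bounds a meridian disk of the surgery torus and is a standard unknot.

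Before the surgery, $U$ is Legendrian isotopic to $S_+S_-(L_2)$. Indeed, an annulus of slope $-1$ from $U$ to the boundary of a standard neighborhood of $S_+(L_2)$ contains a bypass [Ho, EH3]. This exhibits $U$ as a stabilization of $S_+(L_2)$, and the sign is negative because $\operatorname{rot}(U)=\operatorname{rot}(L_2)$. Thus $U$ has two disjoint destabilizing disks of opposite signs, attached along disjoint subarcs. They lie near $L_2$ and may intersect it.

Join $L_1$ to $U$ by an arc outside the neighborhood of $L_2$ and missing the other $L_j$. Slide its foot off the two subarcs. Then push the arc off the destabilizing disks across their free sides, along paths that avoid $L_2$. Make the arc Legendrian and form the band sum $L_1'$ of $L_1$ and $U$ along it.

The destabilizing disks survive, so $L_1'$ is doubly stabilized. The arc was moved only in the complement of $U$ and the $L_j$. Hence, after surgery on $L_2$, the knot $L_1'$ is the connected sum of $L_1$ with a standard unknot, inside a ball missing the other attaching circles. It is therefore Legendrian isotopic to $L_1$ there [EH2], and replacing $L_1$ by $L_1'$ does not change $X$. ∎

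Next we take the union of two complete lists. Write $X\approx X'$ if there is an orientation-preserving diffeomorphism between the two Stein domains that preserves $c_1$.

**Lemma 3.2.** *Let $A,B$ be disjoint Legendrian knots in $Y$. Suppose that $Z_1,\dots,Z_k$ is a complete list for $Y(A)$, and that $Z_{k+1},\dots,Z_l$ is a complete list for $Y(B)$. Put $X_i=Z_i\cup h_A$ for $i\le k$, and $X_i=Z_i\cup h_B$ for $i>k$. Then there are a Legendrian knot $\Lambda\subset Y$ and a complete list $Z_1',\dots,Z_l'$ for $Y(\Lambda)$ with the following properties.*

1. *$Z_i'\cup h_\Lambda\approx X_i$.*
2. *Some class in $H^1(Z_i')$ takes the value $1$ on the attaching circle of $h_\Lambda$.*
3. *A closed surface in $X_i$ meeting the cocore of $h_A$, respectively $h_B$, in $j$ points corresponds to a surface meeting the cocore of $h_\Lambda$ in $2j$ points.*

*Proof.* Take the objects of Proposition 2.3. The exteriors of $\alpha$ and of $\beta$ in $S^3$ are each a standard neighborhood of a Legendrian knot. Identify them with $N(A)$ and $N(B)$, and use these identifications to form
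$$Y^+=\big(Y\setminus (N(A)\cup N(B))\big)\cup\big(S^3\setminus (N(\alpha)\cup N(\beta))\big).$$
Cutting $Y^+$ along a convex sphere $\Sigma$ that splits the unlink $\alpha\cup\beta$ and capping off gives $Y$. So $Y^+$ is obtained from $Y$ by a 1-handle.

By Proposition 2.3(2), the splitting sphere can be chosen to miss $a$. Then $a$ becomes a core of $N(A)$ with the same contact framing as $A$, so it is Legendrian isotopic to $A$ [Ho]. Thus
$$(Y^+,a)\cong(Y\#(S^1\times S^2),A),\qquad (Y^+,b)\cong(Y\#(S^1\times S^2),B),\tag{3.1}$$
the second by the same argument. The splitting spheres used here are smoothly isotopic to $\Sigma$, since the exterior of a two-component unlink has only one essential sphere up to isotopy.

The manifold $P=Y^+(\Lambda)$ contains the mixed torus $T$. Let $P_a$ be its splitting with the slope of $a$. We claim that $P_a=Y^+(a)$, and that the round handle from $P_a$ to $P$, followed by $h_\Lambda$, is the cobordism $h_a$.

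To see this, view the $(+1)$-surgery on $a\cup\Lambda$ in two ways.

- By Section 2.1, it is obtained from $P_a$ by a 1-handle whose belt sphere is $T$ compressed along $a$. Attaching $h_a$ completes this 1-handle to the round handle.
- In $Y^+(a)$, the knot $\Lambda$ bounds the disk $F_a$ obtained by compressing $F$ along $a$. A neighborhood of this disk lies in the tight manifold $S^3(a)$, and $tb(\Lambda)=-1$. So $\Lambda$ is a standard unknot. Surgery on it attaches a 1-handle with the same belt sphere, and $h_\Lambda$ cancels that handle.

Cutting along the common sphere gives $P_a=Y^+(a)$. The handles $h_a$ and $h_\Lambda$ can be attached in either order, which proves the rest of the claim. The same holds for $b$.

By (3.1) and Lemma 2.2, attaching a 1-handle and a round handle to each $Z_i$ gives a complete list for $P$. By the claim, attaching $h_\Lambda$ to the $i$th member gives $X_i\natural(S^1\times B^3)$.

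We now remove the extra 1-handle. Choose a Legendrian knot $c\subset Y^+\setminus\Lambda$ that meets $\Sigma$ once. By adding meridians of $\Lambda$, arrange that its algebraic intersection with $F$ is zero. By adding zigzags, arrange that it is doubly stabilized in the complement of $\Lambda$. Legendrian surgery on $c$ turns $Y^+$ into $Y$, and makes $\Lambda$ a knot in $Y$.

Let $Z_i'$ be the $i$th filling of $P$ with a 2-handle attached along $c$. These form a complete list for $Y(\Lambda)$, by Lemma 2.2(2). In $Z_i'\cup h_\Lambda$, the handle along $c$ smoothly cancels the extra 1-handle. So $Z_i'\cup h_\Lambda$ is the Stein domain $X_i$ together with a smooth collar, which proves (1).

The torus $T$ bounds a solid torus in the round handle, and it meets the attaching circle of $h_\Lambda$ once. The class dual to this solid torus vanishes on $c$, so it extends over $Z_i'$. This proves (2).

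For (3), suppose $i\le k$. The surface may be taken to consist of a part inside $Z_i$ and $j$ parallel cores of $h_a$. The cocore of $h_\Lambda$ is the disk $F_a$ pushed into the collar of $Y^+(a)$. This disk meets the attaching circle of $h_a$ twice, so it meets the surface in $2j$ points. The case $i>k$ is the same. ∎

*Proof of Theorem 1.4.* Choose a knot $A_i$ for each $X_i$ by Lemma 3.1. Let $\Lambda_0\subset Y$ be a stabilized unknot. Then $Y(\Lambda_0)$ is overtwisted, so the empty list is complete for it. Define $\Lambda_i$ inductively by applying Lemma 3.2 to $\Lambda_{i-1}$ and $A_i$, after perturbing them to be disjoint.

We obtain a knot $\Lambda=\Lambda_n$ and a complete list $Z_1,\dots,Z_n$ for $Y(\Lambda)$, with $Z_i\cup h_\Lambda\approx X_i$. Let $J\subset Y(\Lambda)$ be the attaching circle of $h_\Lambda$.

By Myers' theorem [My], $J$ is homotopic to a knot $J'$ with hyperbolic exterior. Every sufficiently negative integral surgery on $J'$ is Legendrian surgery on a doubly stabilized representative. All but finitely many of these surgeries are hyperbolic [Th]. Let $Y'$ be one that is, and let $X_i'$ be $Z_i$ with the corresponding 2-handle attached. Lemma 2.2(2) gives (1).

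The attaching circles $J$ and $J'$ are homotopic, so the identity of $Z_i$ extends to a homotopy equivalence $X_i'\to X_i$. By Lemma 3.2(2), these circles have value $1$ on a class in $H^1(Z_i)$. The long exact sequences of the pairs then show that
$$H_2(X_i')\cong H_2(Z_i)\cong H_2(X_i),$$
and that $H^2(X_i')$ and $H^2(X_i)$ inject into $H^2(Z_i)$. Both intersection forms equal that of $Z_i$, and both Chern classes restrict to $c_1(Z_i)$. This proves (2).

For (3), represent a given class in $X_i$ by a surface of genus $g$ meeting the cocore of $h_{A_i}$ in $j$ points. The numbers $g$ and $j$ do not depend on the other fillings. By Lemma 3.2(3), the surface meets the cocore of $h_\Lambda$ in at most $2^nj$ points. The algebraic count is zero, since the class comes from $H_2(Z_i)$. Tubing the points in pairs along arcs in the cocore gives a representative in $Z_i\subset X_i'$ of genus at most $g+2^{n-1}j$. ∎

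## 4. Prescribing the fillings of a contact manifold

By Theorem 1.4, it now suffices to exhibit the desired fillings of some contact manifold, with no need to classify the others.

### 4.1. Groups and geography

*Proof of Theorem 1.1.* Every contact 3-manifold has a symplectic cap [EH1]. Gluing one fixed cap to its exact fillings gives closed almost complex 4-manifolds, for which $\chi+\sigma\equiv0\pmod 4$. Both $\chi$ and $\sigma$ are additive under the gluing, so $\chi+\sigma$ is constant modulo $4$ on the fillings. Thus (2) implies (1).

For the converse we use two standard examples.

- The universally tight $L(4,1)$ has Stein fillings with $(\chi,\sigma)=(1,0)$ and $(2,-1)$ [Mc].
- The link $E$ of the singularity $x^2+y^3+z^6=0$ is Stein filled by the disk bundle over $T^2$ of Euler number $-1$, which is a deformation of the minimal resolution [BO]. This filling has $\pi_1=\mathbb Z^2$ and $(\chi,\sigma)=(0,-1)$. The Milnor fiber is a simply connected Stein filling of $E$ with $(\chi,\sigma)=(11,-8)$.

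The fundamental group of the boundary of a Stein domain surjects onto that of the domain. Attaching 2-handles along Legendrian generators of the former therefore makes all Stein fillings simply connected, and it does not change differences of $\chi$ or $\sigma$. We obtain contact manifolds $Q_1$ and $Q_2$, each with two simply connected Stein fillings. Their invariants differ by $(1,-1)$ and $(11,-7)$, respectively. These two vectors form a basis of
$$\mathcal L=\{(p,q)\in\mathbb Z^2:\ p+q\equiv0\pmod 4\}.$$

Each $G_j$ is a quotient of a free product of copies of $\mathbb Z^2$ by finitely many relations. Take the connected sum of the corresponding number of copies of $E$, and do Legendrian surgery on knots representing the relations. The result $P_j$ has a Stein filling with fundamental group $G_j$, coming from the disk bundles. It also has a simply connected one, coming from the Milnor fibers.

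Let $W_i$ be the filling of $P_1\#\cdots\#P_n$ that uses the first kind of filling on $P_i$ and the second kind on the other summands. Then $\pi_1(W_i)=G_i$. By (1) and the first paragraph, the vectors
$$d_i=(e_i,s_i)-(\chi(W_i),\sigma(W_i))$$
are all congruent modulo $\mathcal L$. So there are $d\in\mathbb Z^2$, an integer $N$, and integers $0\le p_i,q_i\le N$ with
$$d_i=d+p_i(1,-1)+q_i(11,-7).$$

Add $N$ summands $Q_1$ and $N$ summands $Q_2$. Extend $W_i$ by boundary connected sum, using the filling with larger $\chi$ on exactly $p_i$ copies of $Q_1$ and $q_i$ copies of $Q_2$. This gives Stein fillings of one contact manifold with fundamental groups $G_i$, whose invariants are a common translate of the $(e_i,s_i)$. Theorem 1.4 now gives (2). ∎

Corollary 1.2 follows by taking the $G_i$ trivial.

### 4.2. Exotic fillings

We need Stein fillings whose Chern classes have unbounded divisibility. The following is a version of the examples of Akbulut and Yasui [AY].

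**Lemma 4.1.** *There is a contact homology sphere with simply connected Stein fillings $W_p$, for infinitely many even $p>0$, such that $W_p$ has intersection form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $c_1(W_p)$ is $p$ times a primitive class.*

*Proof.* The disk cotangent bundle of $T^2=\mathbb R^2/\mathbb Z^2$ has boundary $(T^3,\ker(\cos\theta\,dx+\sin\theta\,dy))$. Let $L_1$ be an $x$-circle at $\theta=\pi/2$, and let $L_2$ be a $y$-circle at $\theta=0$. Let $L_3$ be a curve $\theta\mapsto(x(\theta),y(\theta),\theta)$, disjoint from these, with
$$(x',y')=\tfrac p\pi\sin\theta\,(\sin\theta,-\cos\theta).$$
All three are Legendrian. They have rotation number zero in the trivialization $\partial_\theta$, which extends over the filling. The curve $L_3$ winds $p$ times in $x$ and zero times in $y$.

Let $W_p$ be the result of attaching 2-handles along $S_+(L_1)$, $L_2$ and $L_3$. It is simply connected. A basis of $H_2(W_p)$ consists of the zero section $\Theta$ and a class $\Theta'$ made from the third core and $-p$ copies of the first. We have
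$$\Theta^2=0,\qquad \Theta\cdot\Theta'=\pm1,\qquad c_1(\Theta)=0,\qquad c_1(\Theta')=\pm p,$$
where the last two equalities follow from [Go]. So the form is unimodular and $c_1$ has divisibility $p$. For even $p$ the form is even.

The diffeomorphism $(x,y,\theta)\mapsto(x-x(\theta),y-y(\theta),\theta)$ takes $L_3$ to a $\theta$-circle and translates $L_1$ and $L_2$. It preserves the framings, which are given by the vector field $\cos\theta\,\partial_x+\sin\theta\,\partial_y$. So the smooth manifold $\partial W_p$ does not depend on $p$.

Stein fillable contact structures have no Giroux torsion [Ga]. A closed 3-manifold carries only finitely many such tight structures up to contactomorphism [CGH]. Hence infinitely many of the $W_p$ have contactomorphic boundaries. ∎

*Proof of Theorem 1.3.* Fix $n$, and choose a basis of each $H_2(W_p)$. Suppose Theorem 1.4 is applied to any list of $n$ of these fillings that includes $W_p$. By part (3), the basis classes are represented in $W_p'$ with genus bounded in terms of $p$ and $n$ alone.

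In a Stein domain, a surface of genus $g$ in a nonzero class $v$ satisfies $v^2+|c_1(v)|\le 2g-2$ [LM]. So there is a constant $C(p,n)$ that bounds the divisibility of any nonzero $c_1$ of a Stein structure on the smooth manifold $W_p'$, with either orientation.

Choose $p_1<\dots<p_n$ inductively so that $p_j>C(p_i,n)$ whenever $i<j$, and apply Theorem 1.4 to $W_{p_1},\dots,W_{p_n}$. By part (2), $c_1(W_{p_j}')$ is nonzero and has divisibility $p_j$. Hence $W'_{p_j}$ is not diffeomorphic to $W'_{p_i}$ for $i<j$. By part (1), there are no other exact fillings.

These $n$ manifolds are simply connected and have the same unimodular intersection form, so their common boundary is a homology sphere. They are homeomorphic by Freedman's theorem in its version with boundary [Fr, Bo]. ∎
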